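\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title[A short proof of the KdV limit]{A short proof of the Korteweg-de Vries limit for the Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong and Yang proved that long waves of the good Boussinesq equation with data in $H^s$, $0<s\le5$, stay close to a sum of two Korteweg-de Vries (KdV) waves, with relative error $O(\ep^{\min\{2s/5,1/2\}})$. We give a short, self-contained proof. Once their linear flows are factored out, the two equations become fixed point problems in the same space, and the theorem expresses the continuity of the fixed point in $\ep$. The error estimate uses dispersion only through one elementary integral.
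\end{abstract}

\maketitle

\section{Introduction}

The Korteweg-de Vries (KdV) equation governs small long waves in many dispersive systems; see \cite[Chapter 12]{SU}. Its Cauchy problem can be solved for data in $L^2$ and below \cite{B,KPV}, so one may ask whether it still describes long waves that are this rough.

We study this question for the good Boussinesq equation
\begin{equation}\label{Bq}
\pa_t^2u-\pa_x^2u+\pa_x^4u+\pa_x^2(u^2)=0,\qquad u:\R\times\R\to\R,
\end{equation}
whose Cauchy theory can be found in \cite{L,K}. Formally, a solution of amplitude $\ep^2$ and wavelength $\ep^{-1}$ splits into two waves moving in opposite directions, which evolve on the time scale $\ep^{-3}$ by
\begin{equation}\label{KdV}
2\pa_tw^\pm\mp\pa_x^3w^\pm\mp\pa_x\big((w^\pm)^2\big)=0.
\end{equation}
For smooth data, approximations of this kind were justified in \cite{S,SU}. Hong and Yang \cite{HY} treated data in $H^s$ for every $s>0$, with an explicit rate. Hong and Jang \cite{HJ} then reached logarithmically longer times. Harrop-Griffiths \cite{HG} proved convergence, without a rate, for fixed data in $H^s$ with $s\ge-\frac12$, on any bounded interval of rescaled time.

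Our purpose is to give a simple proof of the theorem of Hong and Yang. We state it in a slightly more precise form, using the weight
$$\rho_\ep(\xi):=\min\big\{1,\ |\ep\xi|^{\frac12}+\ep^2|\xi|^5\big\}.$$

\begin{theorem}[KdV limit]\label{main}
There is an absolute constant $c_0>0$ with the following property. Let $\ep\in(0,1]$ and $0\le s\le5$, and let $\phi^\pm\in H^s(\R)$ be real-valued with $\|\phi^\pm\|_{L^2}\le R$. Put $T=\min\{1,(c_0/R)^2\}$. Then \eqref{Bq} has a unique solution $u\in C([-\frac T{\ep^3},\frac T{\ep^3}];H^s)$ with
\begin{equation}\label{data}
\big(u,\pa_tu\big)(0,x)=\ep^2\Big((\phi^++\phi^-)(\ep x),\ \pa_x\sqrt{1-\pa_x^2}\,\big((\phi^--\phi^+)(\ep x)\big)\Big),
\end{equation}
the equations \eqref{KdV} have unique solutions $w^\pm\in C([-T,T];H^s)$ with $w^\pm(0)=\phi^\pm$, and
\begin{align}
\sup_{|t|\le T/\ep^3}\Big\|u(t,x)-\ep^2\sum_\pm w^\pm\big(\ep^3t,\ep(x\mp t)\big)\Big\|_{L^2_x}
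&\ls\ep^{\frac32}\sum_\pm\|\rho_\ep\hat\phi^\pm\|_{L^2}\label{error}\\
&\ls\ep^{\frac32+\min\{\frac{2s}5,\frac12\}}\sum_\pm\|\phi^\pm\|_{H^s}.\label{rate}
\end{align}
The implicit constants are absolute.
\end{theorem}

\begin{remark}
$(i)$ The data may depend on $\ep$. Taking them bounded in $H^s$ gives \cite[Theorem 1.1]{HY}.\\
$(ii)$ For fixed $\phi^\pm\in L^2$, the right side of \eqref{error} is $o(\ep^{3/2})$ by dominated convergence. We do not treat the longer times of \cite{HJ,HG} or the negative regularities of \cite{HG}.
\end{remark}

The proofs in \cite{HY,HJ} use Bourgain spaces adapted to the Boussinesq and Airy flows. These norms are not comparable at high frequencies, so a third, frequency-truncated equation is placed between \eqref{Bq} and \eqref{KdV}. Those proofs also need three bilinear estimates for the Boussinesq flow and the known one for the Airy flow. The proof in \cite{HG} combines a uniform local theory in more refined spaces with an energy estimate for smooth solutions. The mismatch of norms also occurs for the Fermi-Pasta-Ulam system \cite{HKY,KL}.

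Here we compare the \emph{profiles} of the solutions, obtained by undoing the linear flows. All profiles lie in one space that does not depend on $\ep$, so there is no mismatch, and the auxiliary equation is not needed. The four bilinear estimates are replaced by one integral bound (Lemma \ref{phase}), and the KdV solution is constructed by the same contraction as the Boussinesq solution. Apart from basic properties of $H^{3/4}(\R)$, outside results are used only for uniqueness (Lemma \ref{unique}).

Several ingredients are borrowed. Our space is Bourgain's $X^{0,3/4}$ \cite{B} conjugated by the linear flow, a standard way of viewing it \cite{GTV}. The Cauchy-Schwarz argument in Lemma \ref{osc} is that of Kenig, Ponce and Vega \cite{KPV}; see also \cite{COS}. The splitting into two waves, the exponent $-\frac14$ for the nonlinearity and the identity \eqref{derivative} appear in \cite{HY}. That the lifespan depends only on the $L^2$ norm was shown in \cite{HJ}, and working on a unit time interval with all $\ep>0$ is also done in \cite{HG}. Convergence of bilinear operators acting on profiles was used for limits of modulated dispersive equations in \cite{CGLLO}.

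\subsection{Notations}
We write $A\ls B$ if $A\le CB$ with an absolute constant $C$, and $\la x\ra=\sqrt{1+x^2}$. The Fourier transform is $\hat u(\xi)=\frac1{2\pi}\int e^{-ix\xi}u\,dx$, so that $\widehat{uv}=\hat u*\hat v$. The letters $j,k,l$ denote signs $\pm1$, and $\xi_2$ always means $\xi-\xi_1$. A solution is a function in $C_tL^2_x$ that satisfies the Duhamel formula.

\section{Outline of Proof}

\subsection{Reformulation in terms of profiles}
From now on $\ep$ is any nonnegative number. Define
$$m_\ep(\xi)=\frac{\xi}{\la\ep\xi\ra},\qquad p_\ep(\xi)=\frac{\xi^3}{1+\la\ep\xi\ra},\qquad\text{and, for $\ep>0$,}\quad\omega_\ep(\xi)=\frac{\xi\la\ep\xi\ra}{\ep^2}=\frac\xi{\ep^2}+p_\ep(\xi).$$
For $\ep>0$, the substitution $u(t,x)=\ep^2U(\ep^3t,\ep x)$ turns \eqref{Bq} and \eqref{data} into
$$\pa_t^2\hat U+\omega_\ep^2\hat U=\omega_\ep m_\ep\,\hat U*\hat U,\qquad\hat U(0)=\hat\phi^++\hat\phi^-,\qquad\pa_t\hat U(0)=i\omega_\ep(\hat\phi^--\hat\phi^+).$$
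Differentiating twice shows that this problem is solved by
\begin{equation}\label{U}
\hat U=\sum_je^{-ijt\omega_\ep}f^j_\ep,\quad\text{provided that}\quad f_\ep^j(t)=\hat\phi^j+\frac{ij}2\int_0^tm_\ep e^{ijt_1\omega_\ep}(\hat U*\hat U)(t_1)\,dt_1.
\end{equation}
In the same way, \eqref{KdV} is solved by
\begin{equation}\label{w}
\hat w^j=e^{-ijtp_0}f_0^j,\quad\text{provided that}\quad f_0^j(t)=\hat\phi^j+\frac{ij}2\int_0^tm_0e^{ijt_1p_0}(\hat w^j*\hat w^j)(t_1)\,dt_1.
\end{equation}
To put these equations in a common form, introduce the phases and the bilinear operators
\begin{gather*}
\Phi_\ep^{jkl}=j\omega_\ep(\xi)-k\omega_\ep(\xi_1)-l\omega_\ep(\xi_2),\\
B_\ep^{jkl}(f,g)(t,\xi)=m_\ep(\xi)\int_0^t\int_\R e^{it_1\Phi_\ep^{jkl}}f(t_1,\xi_1)g(t_1,\xi_2)\,d\xi_1dt_1.
\end{gather*}
When $j=k=l$, the linear part of $\omega_\ep$ cancels:
$$\Phi_\ep^{jjj}=j\big(p_\ep(\xi)-p_\ep(\xi_1)-p_\ep(\xi_2)\big).$$
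This formula defines $\Phi_\ep^{jjj}$ and $B_\ep^{jjj}$ for $\ep=0$ as well. For pairs $f=(f^+,f^-)$ and $g=(g^+,g^-)$, let $\N_\ep(f,g)$ be the pair with components
$$\N_\ep^j(f,g)=\frac{ij}2\sum_{k,l}B_\ep^{jkl}(f^k,g^l)\quad(\ep>0),\qquad\N_0^j(f,g)=\frac{ij}2B_0^{jjj}(f^j,g^j).$$
With $\hat\phi=(\hat\phi^+,\hat\phi^-)$, the equations in \eqref{U} and \eqref{w} are the cases $\ep>0$ and $\ep=0$ of
\begin{equation}\label{profile}
\boxed{\quad f_\ep=\hat\phi+\N_\ep(f_\ep,f_\ep).\quad}
\end{equation}

\subsection{A common space for the two equations}
Let $I=[-1,1]$, and let $\A=H^{3/4}(I)$ be the space of restrictions to $I$ of functions in $H^{3/4}(\R)$, with the quotient norm. The extension of least norm is a linear isometry from $\A$ into $H^{3/4}(\R)$. We use the standard facts
\begin{equation}\label{algebra}
H^1(I)\hookrightarrow\A\hookrightarrow C(I),\qquad\|h_1h_2\|_\A\ls\|h_1\|_\A\|h_2\|_\A.
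\end{equation}
For a function or a pair of functions $f(t,\xi)$, write $[f](\xi)$ for the norm of $f(\cdot,\xi)$ in $\A$ or $\A^2$. We solve \eqref{profile} in
$$Z=L^2(\R_\xi;\A^2),\qquad\|f\|_Z=\big\|[f]\big\|_{L^2}.$$
Since $|f(t,\xi)|\ls[f](\xi)$, dominated convergence gives $Z\hookrightarrow C(I;L^2_\xi)$.

\begin{theorem}[KdV limit for profiles]\label{main'}
There is $c_0>0$ such that, if $\|\hat\phi\|_{L^2}\le c_0$, then \eqref{profile} has a solution $f_\ep\in Z$ for each $\ep\ge0$, and
$$\|f_\ep-f_0\|_Z\ls\|\rho_\ep\hat\phi\|_{L^2}.$$
\end{theorem}

The smallness assumption will be removed by scaling.

\subsection{Outline of the paper}
Section \ref{sec:lin} bounds an oscillatory integral in $\A$. Section \ref{sec:bil} uses this bound to estimate $\N_\ep$ and $\N_\ep-\N_0$. Section \ref{sec:unif} solves \eqref{profile}, and Section \ref{sec:proof} proves the two theorems.

\section{A linear estimate}\label{sec:lin}

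\begin{lemma}\label{osc}
Let $\Phi:\R\to\R$ be measurable, and suppose that
$$\int_\R\frac{dy}{\la\tau-\Phi(y)\ra^{3/2}}\le K\la\tau\ra^{\frac12}\qquad\text{for all }\tau\in\R.$$
Then, for $h\in L^1(\R_y;\A)$,
$$\bigg\|\int_0^t\int_\R e^{it_1\Phi(y)}h(t_1,y)\,dy\,dt_1\bigg\|_\A^2\ls K\int_\R\|h(\cdot,y)\|_\A^2\,dy.$$
\end{lemma}

\begin{proof}
Extend each $h(\cdot,y)$ isometrically to $H^{3/4}(\R)$, and let $F(t)=\int e^{it\Phi(y)}h(t,y)\,dy$. Its Fourier transform in time is $\hat F(\tau)=\int\hat h(\tau-\Phi(y),y)\,dy$. By the Cauchy-Schwarz inequality,
$$\la\tau\ra^{-\frac12}|\hat F(\tau)|^2\le K\int_\R\la\tau-\Phi(y)\ra^{\frac32}\,|\hat h(\tau-\Phi(y),y)|^2\,dy.$$
Integration in $\tau$ gives $\|F\|_{H^{-1/4}}^2\ls K\int\|h(\cdot,y)\|_\A^2\,dy$. Now put $G=(1+\pa_t)^{-1}F$. Then $\|G\|_{H^{3/4}}=\|F\|_{H^{-1/4}}$ and
$$\int_0^tF\,dt_1=G(t)-G(0)+\int_0^tG\,dt_1.$$
By the embeddings in \eqref{algebra}, each term on the right has $\A$-norm $\ls\|G\|_{H^{3/4}}$.
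\end{proof}

\section{Bilinear estimates}\label{sec:bil}

We first check the hypothesis of Lemma \ref{osc} for our phases.

\begin{lemma}[Phase integral]\label{phase}
For $\xi\ne0$ and $\tau\in\R$,
$$m_\ep(\xi)^2\int_\R\frac{d\xi_1}{\la\tau-\Phi_\ep^{jkl}\ra^{3/2}}\ls
\begin{cases}
\la\tau\ra^{\frac12}&\text{if $j=k=l$ and $\ep\ge0$,}\\[2pt]
\ep|m_\ep(\xi)|\,\la\tau\ra^{\frac12}&\text{for the other signs, if $\ep>0$.}
\end{cases}$$
\end{lemma}

\begin{proof}
The case $\ep=0$ follows from the case $\ep>0$ by Fatou's lemma, so let $\ep>0$. Reversing the signs $(j,k,l)$, or the frequencies $(\xi,\xi_1)$, only changes the sign of the phase. We may therefore take $j=+$ and $\xi>0$. Write $\Phi=\Phi_\ep^{+kl}$, $m=m_\ep(\xi)$, $a=\la\ep\xi\ra$ and $a_i=\la\ep\xi_i\ra$. Note that $m\le\min\{\xi,\ep^{-1}\}$ and
$$\omega_\ep'(\xi_i)=\ep^{-2}\big(2a_i-a_i^{-1}\big)\ge\ep^{-2}.$$
By a change of variables, an interval on which $|\pa_{\xi_1}\Phi|\ge\kappa$ contributes $\ls\kappa^{-1}$ to the integral.

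If $k\ne l$, then $|\pa_{\xi_1}\Phi|=\omega_\ep'(\xi_1)+\omega_\ep'(\xi_2)\ge\ep^{-2}$. The left side is thus $\ls\ep^2m^2\le\ep m$.

Let $k=l$ and $\eta=\xi_1-\xi_2$. Since $a_1^2-a_2^2=\ep^2\xi\eta$ and $a_i\le a\la\ep\eta\ra$, we have
\begin{equation}\label{derivative}
|\pa_{\xi_1}\Phi|=|\omega_\ep'(\xi_1)-\omega_\ep'(\xi_2)|=\frac{\xi|\eta|}{a_1+a_2}\Big(2+\frac1{a_1a_2}\Big)\ge\frac{m|\eta|}{\la\ep\eta\ra}.
\end{equation}
Near the stationary point $\eta=0$, the phase itself is large. Precisely, put $\mu=m$ if $k=+$ and $\mu=\ep^{-1}$ if $k=-$. Then
\begin{equation}\label{size}
\Phi\gtrsim m\mu^2\qquad\text{for }|\eta|\le\mu/2.
\end{equation}
Indeed, if $k=-$, then $\omega_\ep(\xi_1)+\omega_\ep(\xi_2)>0$ because $\omega_\ep$ is odd and increasing and $\xi_1>-\xi_2$. Hence $\Phi\ge\omega_\ep(\xi)\ge m\ep^{-2}$. If $k=+$, then $\xi_1,\xi_2\in[\frac\xi4,\frac{3\xi}4]$, and so
$$\Phi=\frac{\xi_1(a-a_1)+\xi_2(a-a_2)}{\ep^2}=\xi_1\xi_2\Big(\frac{\xi+\xi_1}{a+a_1}+\frac{\xi+\xi_2}{a+a_2}\Big)\ge\xi_1\xi_2\,m\gtrsim m^3.$$

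Split the integral at $|\eta|=\delta:=\frac12\mu\la\tau\ra^{-1/2}$. As $\ep\delta\le1$, \eqref{derivative} gives $|\pa_{\xi_1}\Phi|\gtrsim m\delta$ on the two half-lines $|\eta|\ge\delta$. On the remaining interval, which has length $\delta$, \eqref{size} gives
$$\la\tau-\Phi\ra^{-\frac32}\le\la\tau-\Phi\ra^{-1}\ls\frac{\la\tau\ra}{\la\Phi\ra}\ls\frac{\la\tau\ra}{m\mu^2}.$$
Therefore
$$m^2\int_\R\frac{d\xi_1}{\la\tau-\Phi\ra^{3/2}}\ls\frac m\delta+\frac{m\delta\la\tau\ra}{\mu^2}\ls\frac m\mu\la\tau\ra^{\frac12}.$$
The factor $m/\mu$ equals $1$ if $k=+$ and $\ep m$ if $k=-$.
\end{proof}

Call $\nu:\R\to[0,\infty)$ a \emph{weight} if it is even, nondecreasing in $|\xi|$, and satisfies $\nu(2\xi)\le32\nu(\xi)$. Examples are $\rho_\ep$, and $\la\xi\ra^s$ for $0\le s\le5$. Every weight obeys
\begin{equation}\label{weight}
\nu(\xi)\le32\big(\nu(\xi_1)+\nu(\xi_2)\big).
\end{equation}
We also record two elementary bounds on the symbols:
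\begin{gather}
|p_\ep(\xi)-p_0(\xi)|=\frac{\ep^2|\xi|^5}{2(1+\la\ep\xi\ra)^2}\le\ep^2|\xi|^5,\label{sym1}\\
\max\big\{\ep|m_\ep(\xi)|,\ 1-\la\ep\xi\ra^{-1}\big\}\le\min\{1,|\ep\xi|\}\le\rho_\ep(\xi)^2\le\rho_\ep(\xi).\label{sym2}
\end{gather}

\begin{proposition}[Bilinear estimates]\label{bil}
There is an absolute constant $C_0$ such that, for all $\ep\ge0$, all $f,g\in Z$ and every bounded weight $\nu$,
\begin{align}
\|\nu\N_\ep(f,g)\|_Z&\le C_0\big(\|\nu f\|_Z\|g\|_Z+\|f\|_Z\|\nu g\|_Z\big),\label{bound}\\
\|\N_\ep(g,g)-\N_0(g,g)\|_Z&\ls\|\rho_\ep g\|_Z\|g\|_Z.\label{diff}
\end{align}
\end{proposition}

\begin{proof}
Fix $\xi\neq0$, and apply Lemmas \ref{osc} and \ref{phase} with $y=\xi_1$ and $h=f^k(t,\xi_1)g^l(t,\xi_2)$. Since $\A$ is an algebra, $h\in L^1(\R;\A)$ and
\begin{equation}\label{pointwise}
[B_\ep^{jkl}(f^k,g^l)](\xi)^2\ls\int_\R[f](\xi_1)^2\,[g](\xi_2)^2\,d\xi_1,
\end{equation}
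with an extra factor $\ep|m_\ep(\xi)|$ on the right unless $j=k=l$. As $\ep|m_\ep|\le1$, multiplying by $\nu(\xi)^2$, using \eqref{weight} and integrating in $\xi$ proves \eqref{bound}.

For \eqref{diff}, let $\ep>0$ and $r=\rho_\ep(\xi_1)+\rho_\ep(\xi_2)$. It suffices to show that
\begin{equation}\label{goal}
[\N_\ep(g,g)-\N_0(g,g)](\xi)^2\ls\int_\R r^2\,[g](\xi_1)^2\,[g](\xi_2)^2\,d\xi_1.
\end{equation}
The terms with unequal signs satisfy this bound, because $\ep|m_\ep(\xi)|\le\rho_\ep(\xi)^2\ls r^2$ by \eqref{sym2} and \eqref{weight}. What remains is $B_\ep^{jjj}-B_0^{jjj}$, whose $\xi_1$-integral we divide into two parts. On $\{r\ge1\}$, we bound the two operators separately as in \eqref{pointwise}, with $h$ multiplied by $\mathbf 1_{\{r\ge1\}}\le r$. On $\{r<1\}$, we have $\ep^2|\xi_i|^5\le r$ for $i=1,2$, so $\Delta:=\Phi_\ep^{jjj}-\Phi_0^{jjj}$ satisfies $|\Delta|\ls r$ by \eqref{sym1}. There we write
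$$m_\ep(\xi)e^{it\Phi_\ep^{jjj}}-m_0(\xi)e^{it\Phi_0^{jjj}}=m_0(\xi)e^{it\Phi_0^{jjj}}q(t),\qquad q(t)=\frac{e^{it\Delta}}{\la\ep\xi\ra}-1.$$
By \eqref{sym2} and \eqref{weight},
$$\|q\|_\A\ls\|q\|_{C^1(I)}\ls|\Delta|+1-\la\ep\xi\ra^{-1}\ls r.$$
Lemmas \ref{osc} and \ref{phase}, applied to the phase $\Phi_0^{jjj}$ and $h=\mathbf 1_{\{r<1\}}\,q(t)g^j(t,\xi_1)g^j(t,\xi_2)$, now give \eqref{goal}.
\end{proof}

\section{Uniform bounds for nonlinear solutions}\label{sec:unif}

Let $\mathcal B$ be the closed ball of radius $\frac1{8C_0}$ about $0$ in $Z$. By bilinearity and \eqref{bound} with $\nu=1$,
\begin{equation}\label{contraction}
\|\N_\ep(f,f)-\N_\ep(g,g)\|_Z\le\tfrac12\|f-g\|_Z\qquad\text{for all }f,g\in\mathcal B\text{ and }\ep\ge0.
\end{equation}

\begin{proposition}[Existence and uniform bounds]\label{exist}
There is $c_0>0$ such that, if $\|\hat\phi\|_{L^2}\le c_0$, then for each $\ep\ge0$ the equation \eqref{profile} has a unique solution $f_\ep\in\mathcal B$. For every weight $\nu$,
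\begin{equation}\label{persist}
\|\nu f_\ep\|_Z\ls\|\nu\hat\phi\|_{L^2}.
\end{equation}
If $\phi^\pm$ are real-valued, so are the functions $U$ and $w^\pm$ in \eqref{U} and \eqref{w}.
\end{proposition}

\begin{proof}
Regarded as a function constant in time, $\hat\phi$ has norm $\|\hat\phi\|_Z=\|1\|_\A\|\hat\phi\|_{L^2}$. Choose $c_0$ so that this is at most $\frac1{16C_0}$. By \eqref{contraction}, the map $f\mapsto\hat\phi+\N_\ep(f,f)$ is then a contraction of $\mathcal B$ into itself. For a bounded weight, \eqref{bound} gives
$$\|\nu f_\ep\|_Z\le\|\nu\hat\phi\|_Z+\tfrac14\|\nu f_\ep\|_Z,$$
which is \eqref{persist}. For a general weight, apply this to $\min\{\nu,L\}$ and let $L\to\infty$. Finally, $m_\ep$ and the phases are odd, so for real data the map preserves the closed condition $f(t,-\xi)=\overline{f(t,\xi)}$.
\end{proof}

The next lemma serves only to identify our solutions with those obtained in any other way.

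\begin{lemma}[Uniqueness]\label{unique}
Two solutions of \eqref{Bq}, or of \eqref{KdV}, that belong to $C([-T,T];L^2)$ and have the same initial data are equal.
\end{lemma}

\begin{proof}
For \eqref{KdV}, this is the theorem of Zhou \cite{Z}. For two solutions $u,v$ of \eqref{Bq},
$$(\hat u-\hat v)(t)=\frac{|\xi|}{\la\xi\ra}\int_0^t\sin\big((t-t_1)(\xi^2+\beta(\xi))\big)\,\widehat{(u^2-v^2)}(t_1)\,dt_1,$$
where $\beta(\xi)=|\xi|\la\xi\ra-\xi^2\in[0,\frac12]$. Expand $e^{\pm i(t-t_1)\beta}$ in a power series, and apply to each term the Strichartz estimate $\|\int e^{\pm it\pa_x^2}F(t)\,dt\|_{L^2}\ls\|F\|_{L_t^{4/3}L_x^1}$ \cite[Theorem 2.3]{T}. For $0<t_0\le\min\{1,T\}$, this gives
$$\|u-v\|_{C([0,t_0];L^2)}\ls t_0^{3/4}\|u+v\|_{C([-T,T];L^2)}\|u-v\|_{C([0,t_0];L^2)}.$$
Thus $u=v$ on a short interval, and we repeat the argument in both time directions.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

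\subsection{Proof of Theorem \ref{main'}}
Take $f_\ep$ and $f_0$ from Proposition \ref{exist}, and write
$$f_\ep-f_0=\big\{\N_\ep(f_\ep,f_\ep)-\N_\ep(f_0,f_0)\big\}+\big\{\N_\ep(f_0,f_0)-\N_0(f_0,f_0)\big\}.$$
By \eqref{contraction}, the first term has norm at most $\frac12\|f_\ep-f_0\|_Z$. By \eqref{diff} and \eqref{persist}, the second has norm $\ls\|\rho_\ep f_0\|_Z\ls\|\rho_\ep\hat\phi\|_{L^2}$. \qed

\subsection{Proof of Theorem \ref{main}}
\textbf{(Step 1. Small data)} Let $\|\hat\phi\|_{L^2}\le c_0$, and let $\ep>0$ be arbitrary. Define $U$ and $w^\pm$ by \eqref{U} and \eqref{w}. They belong to $C(I;H^s)$, by \eqref{persist} with $\nu=\la\xi\ra^s$, and they are the unique solutions by Lemma \ref{unique}. The Fourier transform of $U(t,x)-\sum_jw^j(t,x-jt/\ep^2)$ is
$$\sum_je^{-ijt\xi/\ep^2}\Big\{e^{-ijtp_\ep}(f_\ep^j-f_0^j)+\big(e^{-ijtp_\ep}-e^{-ijtp_0}\big)f_0^j\Big\}.$$
For $|t|\le1$, \eqref{sym1} gives $|e^{-ijtp_\ep}-e^{-ijtp_0}|\le2\rho_\ep$. Hence, by Theorem \ref{main'} and \eqref{persist},
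$$\sup_{|t|\le1}\Big\|U(t,x)-\sum_jw^j\big(t,x-\tfrac{jt}{\ep^2}\big)\Big\|_{L^2_x}\ls\|f_\ep-f_0\|_Z+\|\rho_\ep f_0\|_Z\ls\|\rho_\ep\hat\phi\|_{L^2}.$$
Returning to $u(t,x)=\ep^2U(\ep^3t,\ep x)$, we obtain \eqref{error} with $T=1$.

\medskip\noindent
\textbf{(Step 2. Scaling)} Let $\|\phi^\pm\|_{L^2}\le R$, so that $\|\hat\phi\|_{L^2}\le R$ in our normalization. Put $\lambda=\max\{1,(R/c_0)^{2/3}\}$, and replace $\ep$, $\phi^\pm(x)$ and $w^\pm(t,x)$ by
$$\lambda\ep,\qquad\lambda^{-2}\phi^\pm(x/\lambda),\qquad\lambda^{-2}w^\pm(t/\lambda^3,x/\lambda).$$
This leaves unchanged the data \eqref{data}, the equations \eqref{KdV} and the function inside the norm on the left of \eqref{error}. It multiplies $\|\hat\phi\|_{L^2}$ by $\lambda^{-3/2}$, so Step 1 applies and covers the times $|t|\le(\lambda\ep)^{-3}=T/\ep^3$. The right side of \eqref{error} does not increase, since $\rho_{\lambda\ep}(\xi/\lambda)\le\rho_\ep(\xi)$. This proves \eqref{error} in general.

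\medskip\noindent
\textbf{(Step 3. The rate)} We have $\min\{1,y\}\le y^\theta$ for $y>0$ and $0\le\theta\le1$. Thus, for $\ep\le1$ and $0\le s\le5$,
$$\rho_\ep(\xi)\le|\ep\xi|^{\min\{s,\frac12\}}+(\ep^2|\xi|^5)^{\frac s5}\le2\ep^{\min\{\frac{2s}5,\frac12\}}\la\xi\ra^s,$$
and \eqref{rate} follows. \qed

\end{document}
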